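\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\HS}{{\R^{1+n}_+}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\mY}{{\mathcal Y}}
\newcommand{\Lc}{L_\infty^{\rm c}}
\newcommand{\scl}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On a direct proof of the Carleson duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Ros\'en found a predual of the Kenig--Pipher space, and its pointwise multipliers into $L_2$, by establishing a duality between non-tangential maximal functions and Carleson functionals of Whitney averages. We give a short proof of their two theorems for all exponents, endpoints included. It works directly in the half space, without dyadic cubes, stopping times, or changes of aperture or Whitney parameters. A single construction gives one converse to Carleson's inequality, and the other converse follows by separating a point from a convex set. The only result from harmonic analysis that we quote is the Hardy--Littlewood maximal theorem.
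\end{abstract}

\maketitle

\section{Introduction}

Carleson's inequality \cite{Carleson} controls an integral over the half space $\HS=\{(t,x): t>0,\ x\in\R^n\}$ by two functions on the boundary. In the form given by Coifman, Meyer and Stein \cite{CMS}, it reads
\begin{equation}\label{eq:carleson}
  \iint_\HS |FG|\,dtdx\lesssim \int_{\R^n} N_*F(z)\, CG(z)\,dz .
\end{equation}
Here the \emph{non-tangential maximal function} and the \emph{Carleson functional} are
$$
  N_*F(z):=\sup_{|x-z|\le at}|F(t,x)|,\qquad
  CG(z):=\sup_{Q\ni z}\frac1{|Q|}\iint_{\widehat Q}|G|\,dtdx ,
$$
where $a>0$ is fixed, $Q$ ranges over the open axis-parallel cubes, and $\widehat Q:=(0,\ell(Q))\times Q$ is the box over a cube of sidelength $\ell(Q)$.

Gradients of solutions to elliptic equations with rough coefficients need not be locally bounded, so one averages them before applying $N_*$. Fix $c_0>1$ and $c_1>0$, and define \emph{Whitney regions} and \emph{Whitney averages} by
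\begin{gather*}
  W(t,x):=\{(s,y): c_0^{-1}<s/t<c_0,\ |y-x|<c_1t\},\\
  W_qf(t,x):=|W(t,x)|^{-1/q}\|f\|_{L_q(W(t,x))}.
\end{gather*}
The space $\mX$ with norm $\|N_*(W_2f)\|_2$ goes back to the work of Kenig and Pipher \cite{KP} on the Neumann problem. Prompted by its role in \cite{AA}, Hyt\"onen and Ros\'en \cite{HR} proved the following.
\begin{itemize}
\item A function $g$ multiplies $\mX$ into $L_2(\HS)$ exactly when it satisfies Dahlberg's condition \cite{D}, that is, when $C((W_\infty g)^2)$ is bounded.
\item The space $\mX$ is not reflexive, but it is the dual of the space with norm $\|C(W_2g)\|_2$.
\end{itemize}
These are special cases of their main results, Theorems~\ref{thm:duality} and~\ref{thm:duals} below, which we reprove here in full generality.

The heart of the matter is that the norms $\|N_*(W_qf)\|_p$ and $\|C(W_{q'}g)\|_{p'}$ can each be recovered by testing against the other. We recover the first by linearizing the supremum in $N_*$. A function $h$ which norms $N_*(W_qf)$ in $L_p$ is cut into disjoint pieces, and the mass of each piece is lifted to the Whitney region responsible for the supremum there. Since the pieces are disjoint, the resulting function $g$ obeys the pointwise bound
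$$
  C(W_{q'}g)\lesssim Mh,
$$
where $M$ is the uncentred Hardy--Littlewood maximal operator over cubes. As $M$ is bounded on $L_{p'}$ for $1<p'\le\infty$, the endpoint $p=1$ needs no separate treatment. The second norm is then recovered by convexity, with no further construction.

Section~\ref{sec:discrete} shows the argument in the discrete model of \cite{HR}. Section~\ref{sec:main} contains the complete proofs of the main theorems and does not depend on Section~\ref{sec:discrete}. Earlier proofs, and the origins of the ideas that we use, are discussed in Remark~\ref{rem:earlier}.

\section{The discrete model}\label{sec:discrete}

Let $\mD$ be the family of half-open dyadic cubes in $\R^n$. Suppose that for each $Q\in\mD$ we have non-zero real Banach spaces $\mX_Q$, $\mY_Q$ and a bilinear form such that, uniformly in $Q$,
$$
  \|f_Q\|\approx\sup_{\|g_Q\|=1}\scl{f_Q}{g_Q},\qquad
  \|g_Q\|\approx\sup_{\|f_Q\|=1}\scl{f_Q}{g_Q}.
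$$
For sequences $f=(f_Q)$ and $g=(g_Q)$ with $f_Q\in\mX_Q$, $g_Q\in\mY_Q$, set
$$
  N_\mD f:=\sup_{Q\in\mD}\|f_Q\|1_Q,\qquad
  C_\mD g:=\sup_{Q\in\mD}\frac{1_Q}{|Q|}\sum_{R\in\mD,\,R\subset Q}\|g_R\|.
$$

\begin{thm}[{\cite[Thm.~2.2]{HR}}]\label{thm:discrete}
If $1\le p<\infty$ and $1/p+1/p'=1$, then
\begin{gather*}
  \sum_Q|\scl{f_Q}{g_Q}|\lesssim\|N_\mD f\|_p\|C_\mD g\|_{p'},\\
  \|N_\mD f\|_p\lesssim\sup_{\|C_\mD g\|_{p'}=1}\sum_Q\scl{f_Q}{g_Q},\qquad
  \|C_\mD g\|_{p'}\lesssim\sup_{\|N_\mD f\|_p=1}\sum_Q\scl{f_Q}{g_Q}.
\end{gather*}
\end{thm}

\begin{proof}
Given $f_Q$, we can choose $g_Q$ of any prescribed norm with $\scl{f_Q}{g_Q}\approx\|f_Q\|\|g_Q\|$, and vice versa. So it suffices to treat non-negative scalar sequences. By monotone convergence, we may take them supported on a finite set $\mF\subset\mD$.

(i) Summing over the maximal cubes with $f_Q>\lambda$ gives $\sum_{f_Q>\lambda}g_Q\le\int_{\{N_\mD f>\lambda\}}C_\mD g$. Integrate over $\lambda>0$ and apply H\"older's inequality.

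(ii) Write $N_\mD f=\sum_{Q\in\mF}f_Q1_{E_Q}$ with disjoint sets $E_Q\subset Q$. Take $h\ge0$ with $\|h\|_{p'}=1$ and $\int hN_\mD f=\|N_\mD f\|_p$, and put $g_Q:=\int_{E_Q}h$. Then $\sum f_Qg_Q=\|N_\mD f\|_p$. By disjointness $\sum_{R\subset Q}g_R\le\int_Qh$, so $C_\mD g\le Mh$ and $\|C_\mD g\|_{p'}\lesssim1$.

(iii) By (ii), the norm $\|N_\mD\cdot\|_p$ on $\R^\mF$ is dominated by the dual norm of $\|C_\mD\cdot\|_{p'}$. Dualizing this inequality gives the last estimate, because a norm on $\R^\mF$ equals its bidual.
\end{proof}

\section{The results in the half space}\label{sec:main}

Functions are measurable, with real or complex values, and norms may be infinite. Implicit constants depend only on $n,a,c_0,c_1$ and the exponents. Double integrals without a domain are over $\HS$. We write $C^rG:=(C(|G|^r))^{1/r}$.

\begin{thm}[{\cite[Thm.~3.1]{HR}}]\label{thm:duality}
Let $1\le r\le p<\infty$ and $r\le q\le\infty$, and define $\tilde p,\tilde q$ by $1/p+1/\tilde p=1/q+1/\tilde q=1/r$. Then
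\begin{gather}
  \|fg\|_{L_r(\HS)}\lesssim\|N_*(W_qf)\|_p\,\|C^r(W_{\tilde q}g)\|_{\tilde p},\label{eq:one}\\
  \|N_*(W_qf)\|_p\lesssim\sup_{\|C^r(W_{\tilde q}g)\|_{\tilde p}=1}\|fg\|_{L_r(\HS)},\label{eq:two}\\
  \|C^r(W_{\tilde q}g)\|_{\tilde p}\lesssim\sup_{\|N_*(W_qf)\|_p=1}\|fg\|_{L_r(\HS)}.\label{eq:three}
\end{gather}
\end{thm}

For $1\le p<\infty$ and $1\le q\le\infty$, with conjugate exponents $p',q'$, let $N_{p,q}$ and $C_{p',q'}$ be the spaces with norms
$$
  \|f\|_N:=\|N_*(W_qf)\|_p,\qquad \|g\|_C:=\|C(W_{q'}g)\|_{p'}.
$$
The case $r=1$ of Theorem~\ref{thm:duality} shows that the pairing $\iint fg$ embeds each of these spaces isomorphically in the dual of the other.

\begin{thm}[{\cite[Thm.~3.2]{HR}}]\label{thm:duals}
For $1\le p<\infty$ and $1\le q\le\infty$, the inclusions $C_{p',q'}\subset(N_{p,q})^*$ and $N_{1,q}\subset(C_{\infty,q'})^*$ are strict. For $1<p<\infty$ and $1<q\le\infty$, we have $(C_{p',q'})^*=N_{p,q}$.
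\end{thm}

\begin{rem}[Relation to earlier work]\label{rem:earlier}
In \cite{HR}, Theorem~\ref{thm:discrete} is proved through four separate extremal constructions, three of which select maximal or stopping cubes. The result is transferred to the half space by two comparisons of dyadic and non-dyadic norms. Theorem~\ref{thm:duals} requires in addition a density lemma based on a differentiation theorem for Carleson sums.

Huang \cite{Huang} placed these spaces in a scale of tent spaces, and derived multiplier and duality results from a factorization theorem. That approach takes Carleson's inequality and changes of aperture and of Whitney parameters as inputs. The recent accounts of this scale in \cite{Haardt, AHLR} make use of dyadic characterizations of the norms, and \cite{AHLR} formulates the duality in terms of K\"othe duals. For a version on domains with Ahlfors regular boundary, see \cite{MPT}.

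The individual devices below are classical. Linearizing a supremum by disjoint sets is standard, and for scalar dyadic sequences the link between such sets, Carleson conditions and duality goes back to Verbitsky \cite{V}; see also H\"anninen \cite{Han}. Our separation step is a proof, in the case at hand, of the Lorentz--Luxemburg theorem that a function norm with the Fatou property equals its second associate norm \cite[Ch.~1]{BS}. Lemma~\ref{lem:carleson} follows the usual level set proof \cite[Sec.~II.2]{Stein}, with an average in place of the Whitney decomposition. The equivalence \eqref{eq:area} is a form of \cite[Thm.~3]{CMS}. What we contribute is the way these devices combine, directly on the Whitney averages, to give both theorems. All of them are proved below.
\end{rem}

We begin with three observations. Let $\Lc$ denote the bounded functions with compact support in $\HS$.

(a) The norms $\|\cdot\|_N$ and $\|\cdot\|_C$ are built from $L_q$ norms and suprema. Hence they depend monotonically on the modulus of the function, and satisfy the monotone convergence theorem and Fatou's lemma. Every non-negative function is an increasing limit of functions in $\Lc$.

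(b) If $f$ is bounded and vanishes outside a box, then so is $W_qf$, with a larger box. Since $N_*1_{\widehat Q}$ is bounded with bounded support and $C1_{\widehat Q}\le\ell(Q)M1_Q$, both norms of $f$ are finite. Similarly, for each compact $\Omega\subset\HS$ there is $c_\Omega<\infty$ such that $\|g\|_C\le c_\Omega\|g\|_{q'}$ whenever $g$ vanishes outside $\Omega$.

(c) Whitney regions are open, so $W_qf$ is lower semicontinuous by Fatou's lemma. Fix a dense sequence $(t_k,x_k)$ in $\HS$, and let $B_k$ be the open ball $B(x_k,at_k)$. For lower semicontinuous $F\ge0$ we have
\begin{equation}\label{eq:countable}
  N_*F=\sup_k F(t_k,x_k)1_{B_k},
\end{equation}
because an open set $\{F>\lambda\}$ which meets a cone also meets its interior. In particular, the sets $\{N_*F>\lambda\}$ are open.

\begin{lem}\label{lem:carleson}
Inequality \eqref{eq:carleson} holds if $F,G\ge0$, $F$ is lower semicontinuous, and $N_*F\in L_p$ for some $p<\infty$.
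\end{lem}

\begin{proof}
Fix $\lambda>0$. The open set $O:=\{N_*F>\lambda\}$ has finite measure. Put $d(z):=\dist(z,\R^n\setminus O)$, and for $z\in O$ let $Q_z$ be the cube with centre $z$ and sidelength $(2+2/a)d(z)$.

If $F(t,x)>\lambda$, then $d(x)\ge at$. Every $z\in B(x,d(x)/2)$ satisfies $d(x)/2<d(z)<2d(x)$, and hence $(t,x)\in\widehat Q_z$ and $|Q_z|\approx d(x)^n$. Therefore
$$
  1_{\{F>\lambda\}}(t,x)\lesssim\int_O\frac{1_{\widehat Q_z}(t,x)}{|Q_z|}\,dz .
$$
Integrating against $G$ gives $\iint_{\{F>\lambda\}}G\lesssim\int_{\{N_*F>\lambda\}}CG$. Now integrate over $\lambda>0$.
\end{proof}

\begin{lem}\label{lem:bump}
Suppose that $\phi$ vanishes outside $W(t,x)$ and $\|\phi\|_{q'}\le|W(t,x)|^{-1/q}$. Then $\iint_{\widehat Q}W_{q'}\phi\lesssim1$ for every cube $Q$, and the integral is zero unless $B(x,at)\subset KQ$. Here $KQ$ is the concentric dilate of $Q$ by a constant $K=K(a,c_0,c_1)\ge1$.
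\end{lem}

\begin{proof}
If $W_{q'}\phi(s,y)\ne0$, then $W(s,y)$ meets $W(t,x)$, so $c_0^{-2}<s/t<c_0^2$ and $|y-x|<c_1(s+t)$. Such points $(s,y)$ form a set of measure $\lesssim t^{1+n}$, on which
$$
  W_{q'}\phi(s,y)\le|W(s,y)|^{-1/q'}|W(t,x)|^{-1/q}\approx t^{-1-n}.
$$
If one of them lies in $\widehat Q$, then $t\le c_0^2\ell(Q)$ and $\dist(x,Q)\le c_1(1+c_0^2)\ell(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Passing to $|f|^r$ and $|g|^r$ divides all exponents by $r$, so we may assume that $r=1$, $\tilde p=p'$ and $\tilde q=q'$.

(i) We prove \eqref{eq:one}, assuming as we may that $\|f\|_N<\infty$. For every $(s,y)\in\HS$,
$$
  \iint\frac{1_{W(t,x)}(s,y)}{|W(t,x)|}\,dtdx=\int_{s/c_0}^{c_0s}\frac{dt}{(c_0-c_0^{-1})t}\approx1 .
$$
So Fubini's theorem, H\"older's inequality and Lemma~\ref{lem:carleson} give
$$
  \iint|fg|\approx\iint W_1(fg)\le\iint W_qf\;W_{q'}g\lesssim\|f\|_N\|g\|_C .
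$$

(ii) We prove \eqref{eq:two}. By (a), we may assume that $f\in\Lc$. Put $F_k:=W_qf(t_k,x_k)$. By \eqref{eq:countable}, the functions $u_m:=\max_{k\le m}F_k1_{B_k}$ increase to $N_*(W_qf)$, so it suffices to bound $\|u_m\|_p$ uniformly in $m$. Write
$$
  u_m=\sum_{k\le m}F_k1_{E_k}\qquad\text{with disjoint sets }E_k\subset B_k,
$$
and take $h\ge0$ with $\|h\|_{p'}=1$ and $\int u_mh=\|u_m\|_p$. By the converse of H\"older's inequality, there are $\phi_k\ge0$ as in Lemma~\ref{lem:bump}, with $(t,x)=(t_k,x_k)$, such that $\iint|f|\phi_k\ge F_k/2$. Define
$$
  g:=\sum_{k\le m}\Big(\int_{E_k}h\Big)\phi_k .
$$
Then $\iint|f|g\ge\frac12\int u_mh=\frac12\|u_m\|_p$. On the other hand, for every cube $Q$, the subadditivity of $W_{q'}$, Lemma~\ref{lem:bump} and the disjointness of the $E_k$ give
$$
  \iint_{\widehat Q}W_{q'}g\lesssim\sum_{k\le m:\,B_k\subset KQ}\int_{E_k}h\le\int_{KQ}h .
$$
Thus $C(W_{q'}g)\lesssim Mh$, and $\|g\|_C\lesssim1$ by the maximal theorem. This proves \eqref{eq:two}.

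(iii) We prove \eqref{eq:three}. By (a) and homogeneity, it suffices to show that its right hand side is $\gtrsim1$ when $0\le g\in\Lc$ and $\|g\|_C>1$. In the real Hilbert space $L_2(\HS)$, the set $U:=\{u:\|u\|_C\le1\}$ is convex and contains $0$ but not $g$. It is closed, by Fatou's lemma along almost everywhere convergent subsequences. Hence there is $f\in L_2(\HS)$ with
$$
  \iint fu\le1<\iint fg\qquad\text{for all }u\in U.
$$
Replacing $u$ by $|u|\sgn f$, we get $\iint|fu|\le1$ for $u\in U$. By monotone convergence this extends to all $u$ with $\|u\|_C\le1$. Now \eqref{eq:two} shows that $0<\|f\|_N\lesssim1$, so $\iint|fg|/\|f\|_N\gtrsim1$.
\end{proof}

Theorem~\ref{thm:duals} comes down to deciding whether $\Lc$ is dense.

\begin{lem}\label{lem:dense}
If $1<p<\infty$ and $1<q\le\infty$, then $\Lc$ is dense in $C_{p',q'}$.
\end{lem}

\begin{proof}
For $h\ge0$, let $Ph(t,x)$ be the mean of $h$ over $B(x,at)$. For $G\ge0$, put
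$$
  AG(z):=\iint_{|x-z|<at}\frac{G(t,x)}{|B(x,at)|}\,dtdx,
  \qquad\text{so that}\quad\int_{\R^n}h\,AG=\iint G\,Ph .
$$
The choice $h=1_{(1+2a)Q}$ has $Ph=1$ on $\widehat Q$, which shows that $CG\lesssim M(AG)$. For $h\in L_p$, the function $Ph$ is continuous and $N_*(Ph)\lesssim Mh$, so Lemma~\ref{lem:carleson} gives $\int h\,AG\lesssim\|h\|_p\|CG\|_{p'}$. Together these yield
\begin{equation}\label{eq:area}
  \|CG\|_{p'}\approx\|AG\|_{p'} .
\end{equation}

Given $g\in C_{p',q'}$, take truncations $g_j\in\Lc$ with $|g-g_j|\le|g|$ and $g_j\to g$ almost everywhere. By \eqref{eq:area}, $\|g-g_j\|_C\approx\|A(W_{q'}(g-g_j))\|_{p'}$. Since $p',q'<\infty$, this expression consists of three nested integrals, and it is finite with $g$ in place of $g-g_j$. Dominated convergence, applied to each integral in turn, shows that it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duals}]
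(i) Let $1<p<\infty$, $1<q\le\infty$ and $\Lambda\in(C_{p',q'})^*$. By (b), $\Lambda$ is bounded on $L_{q'}(\Omega)$ for every compact $\Omega\subset\HS$. As $q'<\infty$, there is $f\in L_q^{\rm loc}(\HS)$ with $\Lambda g=\iint fg$ for all $g\in\Lc$. Adjusting the phase of $g$ gives $\iint|fg|\le\|\Lambda\|\|g\|_C$, first on $\Lc$, and then for all $g$ by (a). So $f\in N_{p,q}$ by \eqref{eq:two}. By \eqref{eq:one} and Lemma~\ref{lem:dense}, $f$ represents $\Lambda$ on all of $C_{p',q'}$.

(ii) Let $1\le p<\infty$ and $1\le q\le\infty$. A non-zero functional which vanishes on $\Lc$ cannot be represented by a function. By the Hahn--Banach theorem, both inclusions are therefore strict if $\Lc$ is dense in neither $N_{p,q}$ nor $C_{\infty,q'}$. Let $\psi\in\Lc$, and note that $\psi$ vanishes for small $t$.

The function $f:=1_{\widehat Q}$ belongs to $N_{p,q}$ by (b). For $z\in Q$ and small $t$ we have $W_q(f-\psi)(t,z)=1$, so $\|f-\psi\|_N\ge|Q|^{1/p}$.

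The function $g(t,x):=t^{-1}1_{\{|x|<t\}}$ satisfies $W_{q'}g\le c_0t^{-1}1_{\{|x|<(c_0+c_1)t\}}$. Thus $\iint_{\widehat Q}W_{q'}g\lesssim\int_0^{\ell(Q)}t^{n-1}dt\approx|Q|$, and $g\in C_{\infty,q'}$. By scaling, $|Q|^{-1}\iint_{\widehat Q}W_{q'}g$ has the same value $\delta>0$ for all cubes centred at the origin. For small such cubes, this value is unchanged when $g$ is replaced by $g-\psi$. Hence $\|g-\psi\|_{C_{\infty,q'}}\ge\delta$.
\end{proof}

\end{document}
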